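# Quarkonium dissociation at colour-split thresholds in a Polyakov loop plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nontrivial Polyakov loop weakens Debye screening and is therefore believed to raise the Mott temperatures of quarkonia. We show that this conclusion comes from averaging the potential over colour. The full potential is a colour matrix with split continuum thresholds, and a state dissolves at the lowest of them. We derive two-sided bounds on the ground-state Mott temperature for any spectrum of screening masses, and the exact weak-background law for every level. The Polyakov loop *lowers* the ground-state Mott temperature throughout the stable range of the PNJL quark plasma, and in the semi-QGP of gluons above $1.1\,T_d$, where $T_d$ is the deconfinement temperature. In the gluon plasma the decrease tends to a constant of at least $0.27\,T_d$ as the quark mass grows.

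## 1 Introduction

Quarkonia serve as probes of deconfinement because colour screening unbinds them one after another [1]. The temperature at which a level merges with the continuum is its Mott temperature. In the range relevant to heavy-ion collisions the Polyakov loop $\Phi$ is below one, so the colour charges responsible for screening are partly suppressed. Jankowski and Blaschke [2] described this in the Polyakov–Nambu–Jona-Lasinio (PNJL) model by a single Debye mass. They found that Mott temperatures rise by a factor $1/\sqrt{I(\Phi)}$, where $I\le1$ measures the suppression. The rise was 10% for the $J/\psi$ and negligible for the $\Upsilon$.

Screening in such a background is now known in much more detail. The gluon self-energy has been computed with its full colour structure [3, 4], and different gluons turn out to have different screening masses. Guo and Kuang [5] obtained from these masses a potential that is always deeper than the perturbative one. Liu, Dong and Guo [6] added a string term and the imaginary part due to Landau damping [7], and solved the Schrödinger equation. They also found stabilization, with a significant rise of the dissociation temperature only for large states. These potentials are averages over the eight gluons, that is, expectation values in the colour singlet.

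Here we remove this average. When the screening masses differ, the singlet is no longer an eigenstate of the potential, and the thermal mass shift of a heavy quark depends on its colour. The continuum edge then splits. Near threshold this outweighs the weaker screening and reverses the sign of the effect. The mechanism resembles that of the neutral and charged thresholds of the $X(3872)$ [8], and our expansion uses the method of Klaus and Simon [9]. As in Ref. [2], we use screened one-gluon exchange at fixed coupling and define the Mott point by the Hermitian part of the potential.

## 2 Colour-resolved Debye screening in a Polyakov loop plasma

Let the thermal Wilson line of $SU(N)$ have constant eigenvalues $e^{i\theta_a}$. We take the medium to be colour neutral, so that the non-transverse $T^3$ term of the self-energy [3, 4] is absent. The static modes $A$ are then of two kinds. There are $N-1$ diagonal gluons with generators $h^j$, normalized by ${\rm tr}\,h^jh^k=\delta^{jk}/2$, and there is a pair of charged gluons for each $a<b$. We write their screening masses as $\mu_Am_0$ with $\mu_A>0$, where $m_0\propto T$ is the Debye mass without background.

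For $N=3$ we set $\theta_a=(\theta,-\theta,0)$, so that $\Phi=(1+2\cos\theta)/3$ and $\mu_{23}=\mu_{13}$. Two spectra will serve as applications.

*Quark plasma.* If the colour generators are kept at the vertices, the quark loop of Ref. [2] gives the mass matrix $m_0^2\,{\rm tr}(F\{T_A,T_B\})$, with $F={\rm diag}(1-3\theta_a^2/\pi^2)$. This is Eqs. (34) and (44) of Ref. [4]. With $\epsilon=3\theta^2/\pi^2$,

$$\mu_{12}^2=\mu_3^2=1-\epsilon,\qquad \mu_{13}^2=1-\frac\epsilon2,\qquad \mu_8^2=1-\frac\epsilon3. \tag{1}$$

The mean over the eight gluons, $\mu_{\rm rms}^2=1-2\epsilon/3$, is the function $I(\Phi)$. All modes are screened only if $\epsilon<1$, that is $\Phi>0.173$. We call this the stable range.

*Gluon plasma.* We take the masses of the background field effective theory from Eqs. (6) and (8) of Ref. [6]. With $q=\theta/2\pi$, the equation of motion given there reads $3q-6q^2=\frac{10}{27}(T_d/T)^2$, with $q\le2/9$. Using it to eliminate $T_d$ gives

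$$\mu_{12}^2=1-3q+4q^2,\quad \mu_{13}=1-q,\quad \mu_3^2=(1-3q)(1-4q),\quad \mu_8^2=1-3q. \tag{2}$$

Now insert a heavy pair in the singlet state $s=N^{-1/2}\sum_a|a\bar a\rangle$. The background preserves only the diagonal colour charges, so the singlet can mix with all $N$ states $|a\bar a\rangle$.

Consider a charged gluon field $\varphi$ at second order in its coupling to the pair.

- The quark transition $a\to b\to a$ involves $\int_0^\infty dt\,\langle\varphi(t)\varphi^\dagger(0)\rangle$ at zero separation.
- The antiquark transition $\bar a\to\bar b\to\bar a$ involves $\int_0^\infty dt\,\langle\varphi^\dagger(t)\varphi(0)\rangle$ at zero separation.
- The exchange $a\bar a\to b\bar b$ involves both integrals at separation $r$, with the opposite sign.

Each process has colour factor $1/2$. Hence only the sum of the two integrals enters, which is the time-ordered propagator at zero frequency. The same holds for a diagonal gluon, with colour factor $(h^j_a)^2$.

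This propagator is the retarded one, $1/(k^2+\mu_A^2m_0^2)$, plus a Bose factor times the spectral function. The spectral function vanishes linearly in $\omega$. The second term is therefore zero if the background makes the Bose factor regular at $\omega=0$. If that factor is $T/\omega$, the term is the anti-Hermitian Landau damping. In neither case does it affect the Hermitian part.

Let $Y_\mu(r)=e^{-\mu r}/r$. Define $N\times N$ matrices $C^A$ whose only nonzero entries are $C^{(ab)}_{ab}=C^{(ab)}_{ba}=1/2$ and $C^j_{aa}=(h_a^j)^2$. After the vacuum self-energy is subtracted, and with $r$ in units of $1/m_0$, the potential is

$$V=-\alpha_sm_0\,[\,W(r)+{\rm diag}\,\sigma_a\,],\qquad W=\sum_AC^AY_{\mu_A},\qquad \sigma_a=\sum_{A,b}\mu_AC^A_{ab}. \tag{3}$$

An exchange lasts a time $1/m_0$, which at weak coupling is short compared with the time between exchanges. The exchanges therefore iterate as usual [7], but now as matrices, and the static singlet amplitude is $\langle s|e^{-iVt}|s\rangle$. This amplitude is unchanged by a global colour rotation of the background, so averaging over orientations does not remove the matrix structure.

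The Coulomb potential of Refs. [5, 6] is $\langle s|V|s\rangle$. In general it reproduces the amplitude only to first order in $Vt$, whereas binding involves all orders.

The thresholds of $V$ lie at $-\alpha_sm_0\sigma_a$. Measuring energies from the lowest one, we obtain the radial Hamiltonian

$$H=h_\ell+{\rm diag}\,\kappa_a^2-\lambda W(r),\qquad h_\ell=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}, \tag{4}$$

where

$$\lambda=\frac{\alpha_sm_Q}{m_0},\qquad \kappa_a^2=\lambda d_a,\qquad d_a=\max_b\sigma_b-\sigma_a .$$

Everything below follows from Eq. (4) without further physical approximation.

For $N=3$ the state $|1\bar1\rangle-|2\bar2\rangle$ decouples. In the basis $(|1\bar1\rangle+|2\bar2\rangle)/\sqrt2$, $|3\bar3\rangle$ one finds

$$W=\begin{pmatrix}\frac12Y_{\mu_{12}}+\frac14Y_{\mu_3}+\frac1{12}Y_{\mu_8}&\frac1{\sqrt2}Y_{\mu_{13}}\\ \frac1{\sqrt2}Y_{\mu_{13}}&\frac13Y_{\mu_8}\end{pmatrix}. \tag{5}$$

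The splittings are $d_3=0$ and

$$d_1=d_2=\delta=\tfrac12(\mu_{13}-\mu_{12})+\tfrac14(\mu_8-\mu_3). \tag{6}$$

For both spectra $\delta>0$ when $\theta\ne0$.

## 3 Variational bounds and Mott temperatures

The operator $H/\lambda$ decreases with $\lambda$, so each level is bound above a unique critical coupling $\lambda_{n\ell}$.

Without background, $W=Y\sum_AC^A$ with $Y\equiv Y_1$. The matrix $\sum_AC^A$ has eigenvalue $C_F=(N^2-1)/2N$ on $s$ and $-1/2N$ on its complement. The critical couplings are then $\lambda^0_{n\ell}=\gamma_{n\ell}/C_F$, where $\gamma_{n\ell}$ is defined by the bounded zero-energy solution of

$$h_\ell\phi=\gamma_{n\ell}Y\phi. \tag{7}$$

For the ground state $\gamma_1=1.6798$ [10]. The exponential ansatz of Ref. [2] gives 2 instead.

Let $T^0_{n\ell}$ be the Mott temperature without background. With background it solves

$$T^{\rm Mott}=\tau_{n\ell}\,T^0_{n\ell},\qquad \tau_{n\ell}=\lambda^0_{n\ell}/\lambda_{n\ell},$$

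where the background is evaluated at $T^{\rm Mott}$. The normalization of $m_0$ cancels in $\tau$.

The single-mass result [2] is $\tau=1/\mu_{\rm rms}$. Since $Y_\mu$ is convex in $\mu^2$, the averaged potential gives $\tau\ge1/\mu_{\rm rms}$. Both predict $\tau>1$ for every level.

### 3.1 Two-sided bounds for the ground state

We first need an inequality for a single Yukawa potential. Let $\phi>0$ be the ground-state solution of Eq. (7), with $\phi(0)=0$ and $\phi(\infty)=1$. Put $E(r)=\exp(-\int_r^\infty Y)$. Direct differentiation gives

$$\frac{d}{dr}\big[E\,(\phi'-Y\phi)\big]=E\,Y\phi\left[\frac{1-e^{-r}}r-(\gamma_1-1)\right].$$

Because $1<\gamma_1<2$, the right side changes sign once, from positive to negative. The function $E(\phi'-Y\phi)$ vanishes at $0$ and at $\infty$, so it is positive in between. Thus

$$\phi'>Y\phi. \tag{8}$$

For $\kappa\ge0$ the positive function $\chi=\phi e^{-\kappa r}$ therefore satisfies

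$$-\chi''+\kappa^2\chi=(\gamma_1Y+2\kappa\phi'/\phi)\chi\ge(\gamma_1+2\kappa)Y\chi .$$

For test functions $u$ one has $\int(|u'|^2+|u|^2\chi''/\chi)=\int\chi^2|(u/\chi)'|^2\ge0$. Combining these relations and rescaling $r$, we obtain for all $u$ in the form domain

$$\int_0^\infty(|u'|^2+\kappa^2|u|^2)\,dr\ \ge\ (\gamma_1\mu+2\kappa)\int_0^\infty Y_\mu|u|^2dr. \tag{9}$$

This is sharp both at $\kappa=0$ and in the Coulomb limit.

Now let $n_a^2=\int(|u_a'|^2+\kappa_a^2|u_a|^2)$ for each channel. All $C^A_{ab}$ are nonnegative, so the Cauchy–Schwarz inequality and Eq. (9) give

$$\langle u,Wu\rangle\le\sum_{a,b}n_aB_{ab}n_b,\qquad B_{ab}=\sum_A\frac{C^A_{ab}}{\sqrt{(\gamma_1\mu_A+2\kappa_a)(\gamma_1\mu_A+2\kappa_b)}}. \tag{10}$$

The centrifugal term is positive. Hence **no bound state exists, in any partial wave, if the largest eigenvalue of $\lambda B$ is at most one.**

For the opposite bound we use trial functions of Hulthén type [11], $u_a=c_ae^{-\kappa_ar}(1-e^{-\beta r})$. A channel with $\kappa_a=0$ is cut off slowly at large $r$, at a cost that tends to zero. The integrals are elementary and give $\langle u,Hu\rangle=\sum c_aM_{ab}c_b$, with

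$$M_{ab}=\frac{\beta^2\,\delta_{ab}}{2(\kappa_a+\beta)}-\lambda\sum_AC^A_{ab}\ln\frac{(p+\beta)^2}{p\,(p+2\beta)},\qquad p=\mu_A+\kappa_a+\kappa_b. \tag{11}$$

Hence **a bound state exists if $M$ has a negative eigenvalue for some $\beta>0$.** The two criteria hold for any $N$ and any screening masses.

### 3.2 Sign of the shift

For $N=3$ write $\lambda=3\gamma_1/4\tau$ and $x^2=3\delta/\gamma_1\tau$. The leading eigenvector of $B$ is positive and symmetric in colours 1 and 2. Criterion (10) therefore excludes binding if $\tau$ is at least the largest eigenvalue of the symmetric $2\times2$ matrix $U$ with

$$U_{11}=\frac{3/8}{\mu_{12}+x}+\frac{3/16}{\mu_3+x}+\frac{1/16}{\mu_8+x},\qquad U_{22}=\frac1{4\mu_8},\qquad U_{12}^2=\frac{9/32}{\mu_{13}(\mu_{13}+x)}. \tag{12}$$

We set $\tau=1$, so that $x^2\ge7\delta/4$, and show that this eigenvalue is below one.

Replace the masses and $x$ by lower bounds that are concave in some parameter. The entries of $U$ can only grow. They also become convex in that parameter, since geometric means of positive concave functions are concave and their reciprocals are convex. The largest eigenvalue is the maximum of $v^TUv$ over unit vectors with nonnegative components, so it too grows and becomes convex. It is then enough to check the endpoints of an interval. At $\theta=0$ the eigenvalue is exactly one.

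(i) *Quark plasma, $0\le\epsilon\le3/4$.* The masses (1) are concave in $\epsilon$. Using $\mu-\mu'\ge(\mu^2-\mu'^2)/2$ for $\mu'\le\mu\le1$ gives $\delta\ge5\epsilon/24$. We take $x=0.6\sqrt\epsilon$.

(ii) *Quark plasma, $3/4\le\epsilon\le1$.* The parameter is $z=\mu_{12}=\mu_3\in[0,1/2]$. The Cauchy–Schwarz inequality gives $\mu_{13}\ge0.7+0.1z$ and $\mu_8\ge0.8+0.1z$. Hence $\delta\ge0.55-0.675z$, and we take $x^2=\frac74(0.55-0.675z)$.

(iii) *Gluon plasma, $0\le q\le1/7$.* The masses $\mu_{13},\mu_3,\mu_8$ are concave in $q$, and $\mu_{12}\ge1-3q/2$. On this interval

$$\mu_{13}-\mu_{12}\ge\frac{q(1-3q)}{2(1-q)}\ge\frac q3,\qquad \mu_8-\mu_3\ge2q(1+q)\sqrt{1-3q}\ge1.72\,q .$$

Hence $\delta\ge4q/7$, and we take $x=\sqrt q$.

The remaining endpoints give the following values, with the entries of $U$ rounded upward.

| Endpoint | $U_{11}$ | $U_{22}$ | $U_{12}^2$ | $(1-U_{11})(1-U_{22})$ |
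|---|---|---|---|---|
| (i) $\epsilon=3/4$ | 0.597 | 0.289 | 0.272 | $>0.286$ |
| (ii) $z=1/2$ | 0.550 | 0.295 | 0.276 | $>0.317$ |
| (ii) $z=0$ | 0.609 | 0.313 | 0.240 | $>0.268$ |
| (iii) $q=1/7$ | 0.593 | 0.331 | 0.266 | $>0.272$ |

In each row $1-U$ is positive definite. The largest eigenvalue is thus strictly below one for all $\theta\ne0$ in these intervals. By continuity, binding is also excluded for $\tau$ slightly below one. Finally, $T\ge1.1\,T_d$ implies $q\le1/7$. We have proved

$$\boxed{\ \tau_{1S}<1\quad\text{for }0.173<\Phi<1\ \text{(quark plasma)}\ \text{ and for }T\ge1.1\,T_d\ \text{(gluon plasma).}\ } \tag{13}$$

In the quark plasma this holds whatever the function $\Phi(T)$ is, as long as it stays in the stable range.

Table 1 gives the size of the effect. Each range is checked by inserting its lower end into Eq. (11) with $\beta=3/2$, and its upper end into Eq. (12).

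| Medium | Background | $\Phi$ | $1/\mu_{\rm rms}$ | Bounds on $\tau_{1S}$ |
|---|---|---|---|---|
| quarks | $\epsilon=1/12$ | 0.911 | 1.03 | 0.90 – 0.92 |
| quarks | $\epsilon=1/3$ | 0.667 | 1.13 | 0.85 – 0.89 |
| quarks | $\epsilon=3/4$ | 0.333 | 1.41 | 0.83 – 0.91 |
| gluons | $q=0.02$ ($2.54\,T_d$) | 0.995 | 1.03 | 0.91 – 0.93 |
| gluons | $q=0.06$ ($1.53\,T_d$) | 0.953 | 1.10 | 0.89 – 0.92 |
| gluons | $q=1/7$ ($1.10\,T_d$) | 0.749 | 1.26 | 0.92 – 0.98 |
| gluons | $q=2/9$ ($T_d$) | 0.449 | 1.44 | 1.02 – 1.12 |

*Table 1. Ground-state Mott temperature in units of its value without background. The fourth column is the single-mass prediction, which is also a lower bound on the prediction of the averaged potential.*

The last row shows that the gluon plasma does stabilize the ground state at $T_d$, although by far less than the average suggests. Some restriction on $T$ in Eq. (13) is therefore necessary. The 10% rise found for the $J/\psi$ in Ref. [2] corresponds to $\epsilon\approx1/4$, where Eq. (12) gives $\tau_{1S}<0.9$.

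### 3.3 All levels in a weak background

We return to general $N$, fix a level and let $\eta=\max_A|\mu_A-1|$ be small. Then $d_a=O(\eta)$. Define

$$\rho=Y_{1/2},\qquad G=(h_\ell+{\rm diag}\,\kappa_a^2)^{-1},\qquad \mathcal A=\rho^{1/2}G\rho^{1/2},\qquad \mathcal S=W/\rho .$$

The operator $\mathcal A$ is compact and nonnegative. The operator $\mathcal S$ is bounded and changes by $O(\eta)$ in norm. By the Birman–Schwinger principle [9], level $n$ is at threshold when the $n$th largest eigenvalue of $\mathcal{AS}$ equals $1/\lambda$.

At $\eta=0$ the positive eigenvalues belong to the singlet and are simple. The right eigenvector is $v=\rho^{1/2}\phi s$, with $\phi$ from Eq. (7), and the left one is $\mathcal Sv$. Write $\gamma=\gamma_{n\ell}$, and let $\bar\mu$ be the mean of $\mu_A$ over the $N^2-1$ gluons. Perturbation theory for a simple isolated eigenvalue gives

$$\tau-1=\frac{\langle s\,h_\ell\phi,\ \Delta G\ s\,h_\ell\phi\rangle+\gamma(1-\bar\mu)\int e^{-r}\phi^2}{\gamma\int Y\phi^2}+O(\|\Delta\mathcal A\|^2+\eta^2), \tag{14}$$

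where $\Delta$ denotes the change from $\eta=0$.

*S waves.* The kernel of $G$ in a channel with momentum $\kappa$ is

$$\frac12\int_{|r-r'|}^{r+r'}e^{-\kappa t}dt=\min(r,r')-\kappa\,rr'+O\big(\kappa^2(r+r')^2\min(r,r')\big).$$

With the weights $\rho^{1/2}$ the remainder is $O(\kappa^2)$ in Hilbert–Schmidt norm, and $\|\Delta\mathcal A\|=O(\sqrt\eta)$. Normalize $\phi(\infty)=1$. Then $\int r\,h_0\phi\,dr=1$ by partial integration, and the denominator in Eq. (14) is $J_n=\int\phi'^2$. Replacing $\lambda$ by $\lambda^0$ in $\kappa_a$ costs only $O(\eta)$. Therefore

$$\boxed{\ \tau_{nS}=1-\frac1{NJ_n}\sum_a\sqrt{\frac{\gamma_{nS}\,d_a}{C_F}}+O(\eta).\ } \tag{15}$$

The splitting enters through its square root and always with a negative sign. The weakening of screening is contained in the smaller $O(\eta)$ term. For the ground state, Eq. (8) gives

$$J_1=\gamma_1\int Y\phi^2<\gamma_1\int\phi\phi'=\gamma_1/2 .$$

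In the quark plasma $\delta=5\epsilon/24+O(\epsilon^2)$, with $\epsilon\simeq9(1-\Phi)/\pi^2$. Hence

$$\tau_{nS}=1-\frac1{J_n}\sqrt{\frac{5\gamma_{nS}\,\epsilon}{72}}+O(\epsilon). \tag{16}$$

For the ground state the leading decrease exceeds $0.40\sqrt\epsilon$. It replaces the increase $\epsilon/3$ implied by Ref. [2].

In the gluon plasma $\delta=3q/4+O(q^2)$ and $q=\frac{10}{81}(T_d/T)^2+O(T_d^4/T^4)$. For large quark mass this gives

$$\boxed{\ T^{\rm Mott}_{nS}=T^0_{nS}-c_nT_d+O(T_d^2/T^0_{nS}),\qquad c_n=\frac{\sqrt{10\gamma_{nS}}}{18J_n},\qquad c_1>0.27 .\ } \tag{17}$$

The shift survives however heavy the quark is, even though $\Phi\to1$ at the Mott point. The averaged potential gives instead $+\frac5{27}T_d^2/T^0$, which has the opposite sign and tends to zero.

*Higher partial waves.* For $\ell\ge1$, $\phi\sim r^{-\ell}$ is square integrable. We normalize it and denote its expectation values by $\langle\cdot\rangle$.

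Write Eq. (7) as $\phi''=Q\phi$, so that $(\phi^2)'''=4Q(\phi^2)'+2Q'\phi^2$. Integrating against $f=r$ or $f=r^3$ produces no boundary terms and gives $\langle f'''\rangle=\langle4f'Q+2fQ'\rangle$. Explicitly,

$$\langle Y\rangle=\langle e^{-r}\rangle\equiv\frac1R,\qquad \gamma\,\langle r(5-r)e^{-r}\rangle=4\ell(\ell+1)-3. \tag{18}$$

In each channel $\Delta G=-\kappa^2h_\ell^{-1}(h_\ell+\kappa^2)^{-1}$. The kernel of $h_\ell^{-1}$ is $r_<^{\ell+1}r_>^{-\ell}/(2\ell+1)$, so $h_\ell^{-1}\rho^{1/2}$ is Hilbert–Schmidt and $\|\Delta\mathcal A\|=O(\eta)$. Moreover $h_\ell(h_\ell+\kappa^2)^{-1}\to1$ strongly. Equation (14) becomes

$$\tau_{n\ell}=1+(1-\bar\mu)-\frac{R}{NC_F}\sum_ad_a+o(\eta). \tag{19}$$

The two effects now compete at the same order. To this order $\tau-1$ equals $\epsilon(16-5R)/48$ in the quark plasma and $3q(4-R)/8$ in the gluon plasma.

For P waves the sign can be decided. Let $P(r)=5+4(1-1/r)-r(5-r)$. Then

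$$P(r)=r+(r-1)^2\,\frac{r-4}{r}\le e^{r-1}.$$

For $r\le4$ this follows from $r\le e^{r-1}$. For $r\ge4$ the Taylor series through third order gives $e^{r-1}\ge r+(r-1)^2$.

Taking the expectation value of $e^{-r}P$ and using Eq. (18) gives $5/R\le1/e+5/\gamma$. Hardy's inequality $h_1\ge9/(4r^2)$, together with $r^2Y\le1/e$, gives $\gamma\ge9e/4$. Hence

$$R\ge\frac{45e}{29}>4.2 .$$

Both coefficients are negative. Thus, **in both plasmas, a sufficiently weak background lowers the Mott temperature of each S and P level.**

### 3.4 Deeply bound states

The reversal is an effect of the threshold. Far below the Mott point, where $m_0a_0\ll1$ and $a_0$ is the Bohr radius, we may use $0\le Y_\mu-1/r+\mu\le\mu^2r/2$. The constant part of Eq. (3) is proportional to ${\rm diag}\,\sigma_a-\sum_A\mu_AC^A$, which annihilates $s$. A Coulomb level with vacuum binding energy $\varepsilon_n$ therefore has the binding energy

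$$\varepsilon_n-\alpha_sm_0\max_a\sigma_a+O(\alpha_sm_0^2a_0). \tag{20}$$

The averaged potential has the mean of $\sigma_a$ in place of its maximum. For $N=3$ these are $\frac43\bar\mu$ and $\mu_{13}+\mu_8/3$, respectively.

A weak background thus still increases the binding of a deep state. The gain is only $11/16$ of the averaged value in the quark plasma, and $3/4$ of it in the gluon plasma. This leading-order correction also enters any criterion that compares the binding energy with the thermal width.

## 4 Conclusions

We have formulated the Mott problem in a Polyakov loop background with the colour structure of the potential retained. The criteria (10) and (11) enclose the ground-state Mott point for any screening spectrum. Equations (15) and (19) give the leading shift of every level in a weak background.

The ground-state Mott temperature is lowered throughout the stable range of the quark plasma of Ref. [2], and above $1.1\,T_d$ with the screening masses of Ref. [6]. In the examples of Table 1 within these ranges it falls by 2–17%, where colour averaging predicts a rise of at least 3–41%. Since S-wave shifts grow as the square root of the threshold splitting, they remain appreciable for the most tightly bound states, even at $\Phi=0.995$.

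These results concern the leading-order screened Hamiltonian (4) in a constant background. We have not included a string term, thermal corrections of order $1/m_Q$, or fluctuations of the Polyakov loop. Landau damping broadens a level before it reaches the Mott point, and we do not claim a reversal for dissociation temperatures defined through the width. Calculations of those temperatures should, however, measure the binding energy from the lowest colour threshold, as in Eq. (20).
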